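# Limiting Tangent Hyperplanes and Purity of the Discriminant

Claude

*Autonomous unpublished manuscript*

## Introduction

The Jacobian module of an isolated complete intersection singularity (ICIS) has finite colength in a free module, and much of the theory of these singularities comes from this fact. In particular, all their polar varieties of positive dimension are non-empty, and the discriminant of a smoothing is a hypersurface. Gaffney [8] showed how to do without finite colength by using pairs of modules. In his approach a function is measured against the set of limiting tangent hyperplanes of the space, and polar varieties enter the formulas as correction terms.

Beyond the ICIS case, that set can be unexpectedly small. Kleiman and Thorup [16] gave examples, and Rangachev [18] studied them under the name *deficient conormal* singularities. For these spaces some polar varieties are empty, and they are the total spaces of smoothings whose discriminants are not hypersurfaces. In this paper we find the sharp bound for both failures, for arbitrary singularities.

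Let $X^d\subset\mathbf C^N$ be a singular reduced equidimensional germ of codimension $c$, with singular locus of dimension $s$. Let $\Lambda(X)$ be the cone of limits at the origin of conormal vectors to $X$. Our main result (Theorem 2.2) is
$$\dim\Lambda(X)\ \ge\ d-s .$$
Equivalently, every reduction of the Jacobian module needs at least $d-s$ generators. At an isolated singularity this means that at most $c-1$ of the $d$ polar multiplicities vanish. Equality occurs for all $c$ and $s$.

For cones the inequality is Zak's bound on the dimension of a dual variety [24], a consequence of his theorem on tangencies. Simis, Smith and Ulrich [22] asked for a local form of another consequence of that theorem, the finiteness of the Gauss map. Hennings [10], [11] supplied it, by computing the dimension of the set of limiting tangent *spaces* at an isolated singularity. His is the work closest to ours. It does not give our bound, since a family of tangent spaces may lie in a much smaller family of hyperplanes, as happens in the deficient conormal case.

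The first application is a purity theorem. Let $f$ be any holomorphic map from a reduced equidimensional space to a manifold. We show that *the locus where $f$ is not smooth has codimension at most the embedding dimension of the fiber* (Theorem 3.1). Earlier results of this kind, such as those of Dolgachev [2] and Källström [13], rely on the source being smooth or close to a complete intersection. It follows that the discriminant of any deformation of an isolated singularity over a smooth base has codimension at most the embedding codimension of the singularity. This bound is also sharp.

The second application is to singularities of large dimension and small codimension. We show that the discriminant of a smoothing is a hypersurface in codimension two from dimension three on, and in codimension three from dimension six on (Corollary 3.6). No Cohen–Macaulay hypothesis is made, and neither threshold can be lowered. We do not settle the corresponding question in higher codimension.

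The main tool is a local theorem on tangencies (Theorem 2.1). Its proof adapts the comparison of secants and tangents due to Fulton–Hansen [7] and Zak. The idea of replacing their connectedness theorem by Grothendieck's, applied to the product of $X$ with a subvariety, is taken from Hennings [11].

## 1. Background on conormal spaces and connectedness

Throughout, $X\subset \mathbf C^N$ is a reduced complex analytic germ at $0$, of pure dimension $d\ge1$ and codimension $c=N-d$. We use the same letter for a small representative. The singular locus is $S(X)$.

The closure in $X\times\mathbf C^{N*}$ of the conormal vectors at smooth points is denoted $T^*(X)$. It has pure dimension $N$. Its fiber over $0$ is an algebraic cone, which we call $\Lambda(X)$. This cone is the union of the annihilators of the limiting tangent spaces at $0$, so
$$c\le\dim\Lambda(X)\le N-1 .$$

The Jacobian module $JM(X)$ is generated by the partial derivatives of a system of equations of $X$. The projective spectrum of its Rees algebra is the projectivization of $T^*(X)$ (cf. [8, §2]). So $\dim\Lambda(X)$ is the analytic spread of $JM(X)$, that is, the least number of generators of a reduction. In the terminology of [8], $\Lambda(X)$ is the set of linear functions which have a singularity on $X$ at $0$.

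For $0\le k\le d-1$, the polar variety $\Gamma_k(X)$ is obtained by cutting the projectivization of $T^*(X)$ with a general plane of codimension $c+k-1$ in $\mathbf P^{N-1}$ and projecting to $X$ ([23], [8, §1]). Hence
$$\Gamma_k(X)\ne\emptyset\quad\Longleftrightarrow\quad\dim\Lambda(X)\ge c+k. \tag{$*$}$$
In particular, the polar curve $\Gamma_{d-1}(X)$ is empty exactly when $\dim \Lambda(X)\le N-2$.

We use Grothendieck's connectedness theorem in the following form ([9, Exp. XIII, 2.1]; see also [6, Ch. 3]).

**Theorem (1.1)** *Suppose $W$ is an irreducible analytic germ, and $Z\subset W$ is the zero set of at most $\dim W-2$ functions. Then $Z$ is not the union of two analytic germs of positive dimension which meet only at the base point.*

If $f$ maps $X$ to a manifold, let $\Sigma(f)$ be the union of $S(X)$ with the set of smooth points at which $f$ is not a submersion. It is an analytic set, defined by minors of a Jacobian matrix.

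The next lemma links $\Sigma(f)$ with $\Lambda(X)$. It is a form of a result of Kleiman and Thorup (cf. [16]). We prove it by adding a linear perturbation to $f$, as is done for functions in [8, Lemma 2.8].

**Lemma (1.2)** *Suppose $f:\mathbf C^N,0\to\mathbf C^k,0$ with $k\le d$, and suppose $a\,Df(0)\in\Lambda(X)$ for some row vector $a\neq0$. Then $\dim_0\Sigma(f|X)\ge k-1$.*

**Proof.** Let $\mathcal L=\operatorname{Hom}(\mathbf C^N,\mathbf C^k)$. The pairs $(x,L)$ with $x\in\Sigma((f+L)|X)$ form an analytic subset of $X\times\mathcal L$. Let $C$ be the union of its components not contained in $S(X)\times \mathcal L$.

At a smooth point $x$, the map $L\mapsto D(f+L)|T_xX$ is an affine surjection onto $\operatorname{Hom}(T_xX,\mathbf C^k)$. In that space the non-surjective maps have pure codimension $d-k+1$. So $C$ has pure dimension $\dim\mathcal L+k-1$.

Choose smooth points $x_i\to0$ and conormal vectors $\xi_i$ at $x_i$ with $\xi_i\to a\,Df(0)$. Since $a\ne0$, there are $L_i\to0$ with
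$$aL_i=\xi_i-a\,Df(x_i).$$
Then $(x_i,L_i)\in C$, and therefore $(0,0)\in C$. The fiber of $C$ over $L=0$ has dimension at least $k-1$ at this point, and it is contained in $\Sigma(f|X)$. ∎

## 2. Tangencies and polar varieties

Zak's theorem says that a hyperplane tangent to a projective manifold along a large subvariety contains the manifold. For a germ we must allow the tangency to hold only in the limit. The conclusion then concerns the tangent cone $C_0(X)$.

We prove this statement first. We then show that if $\Lambda(X)$ is small, each of its elements is tangent in the limit along a large subvariety. Together the two facts force $X$ to be smooth.

**Theorem (2.1)** *Suppose $X$ is irreducible, and $Y\subset X$ is an irreducible germ with $\dim Y>c$ and $Y\cap S(X)\subset\{0\}$. Suppose the linear form $\xi$ vanishes on every limit of tangent spaces $T_yX$ with $y\in Y-\{0\}$ and $y\to0$. Then $\xi$ vanishes on $C_0(X)$.*

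**Proof.** Suppose $v\in C_0(X)$ and $\xi(v)\ne0$. By hypothesis, we can shrink the representatives so that $v\notin T_yX$ for all $y\in Y-\{0\}$.

The germ $Y\times X$ is irreducible, of dimension $\dim Y+d\ge N+1$. Let $\Delta_Y=\{(y,y):y\in Y\}$. Let $B\subset Y\times X\times\mathbf P^{N-1}$ be the closure of
$$\{(y,x,[x-y]) : x\ne y\}.$$
This is the blowup of $Y\times X$ by the ideal generated by the coordinates of $x-y$. So it is analytic, of pure dimension at least $N+1$. Let $B_v$ be the fiber of $B$ over $[v]$, viewed as a subset of $Y\times X$.

Since $v\in C_0(X)$, taking $y=0$ and letting $x\to 0$ shows that $(0,0)\in B_v$. The dimension of $B_v$ at this point is at least $(N+1)-(N-1)=2$.

If $y\ne0$, then $X$ is smooth at $y$, so every limit of secants at $y$ lies in $T_yX$. Hence $(y,y)\notin B_v$. Thus $B_v\cap\Delta_Y=\{(0,0)\}$.

Now put
$$Z=\{(y,x)\in Y\times X : x-y\in\mathbf Cv\}.$$
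Then $Z=\Delta_Y\cup B_v$, a union of two germs of positive dimension meeting only at the origin. But $Z$ is defined in $Y\times X$ by $N-1\le\dim(Y\times X)-2$ equations. This contradicts Theorem 1.1. ∎

We can now prove the main result.

**Theorem (2.2)** *Suppose $X^d$ is singular at $0$, and $s=\dim S(X)$. Then $\dim\Lambda(X)\ge d-s$.*

**Proof.** Write $\lambda=\dim\Lambda(X)$, and suppose $\lambda<d-s$. Since $\lambda\ge c\ge1$, we have
$$s<d-c\qquad\text{and}\qquad s\le d-2 .$$
Two components of $X$ would meet in a subset of $S(X)$ of dimension at least $2d-N=d-c$. So $X$ is irreducible.

We claim that every $\xi\in\Lambda(X)$ vanishes on $C_0(X)$. Choose an affine subspace $P\subset\mathbf C^{N*}$ of codimension $\lambda$ such that $\xi$ is an isolated point of $P\cap\Lambda(X)$. Let $W$ be the germ of $T^*(X)\cap(X\times P)$ at $(0,\xi)$. Then
$$\dim W\ge N-\lambda>c+s .$$
The fiber of $W\to X$ over $0$ is a single point, so this map germ is finite. Its image is therefore an analytic germ of dimension greater than $c+s$.

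Cut the image by a linear space of codimension $s$ which meets the germ $S(X)$ only at $0$. The intersection has an irreducible component $Y$ with $\dim Y>c$. Each $y\in Y-\{0\}$ is a smooth point of $X$, and carries a conormal vector $\xi_y$ with $(y,\xi_y)\in W$. By finiteness, $\xi_y\to\xi$ as $y\to0$. So $\xi$ vanishes on every limit of the spaces $T_yX$, and the claim follows from Theorem 2.1.

Let $T$ be any limiting tangent space of $X$ at $0$. Its annihilator lies in $\Lambda(X)$, so the claim gives $T\supset C_0(X)$. Both sets have dimension $d$, so they are equal. Thus $C_0(X)$ is a linear space $T$, and $T$ is the only limiting tangent space.

Let $\pi:\mathbf C^N\to T$ be a linear projection. Its kernel meets $C_0(X)$ only in $0$, so $\pi|X$ is finite. At smooth points near $0$ the tangent space is close to $T$, so $\pi|X$ is a local isomorphism there.

Take a small ball $U\subset T$ and an irreducible representative $X$ which is finite over $U$. Put $A=\pi(S(X))$. Then
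$$X-\pi^{-1}(A)\longrightarrow U-A$$
is a connected covering. Its base is simply connected, because $\dim A\le d-2$. So it has degree one, and its inverse extends holomorphically across $A$. Hence $X$ is the graph of a holomorphic map on $U$. This is impossible, since $X$ is singular. ∎

By $(*)$ and the description of the analytic spread in §1, we can restate the theorem as follows.

**Corollary (2.3)** *In the situation of Theorem 2.2, every reduction of $JM(X)$ has at least $d-s$ generators, and $\Gamma_k(X)\ne\emptyset$ for $0\le k\le d-s-c$. If the singularity is isolated, at most $c-1$ of the polar varieties $\Gamma_0(X),\dots,\Gamma_{d-1}(X)$ are empty.*

The classical self-dual varieties (cf. [3]) show that the bound is sharp. For a cone, $\Lambda(X)$ is the closure of the union of the conormal spaces at smooth points.

**Example (2.4)** Let $X_c$ be the set of $2\times(c+1)$ matrices of rank at most one. It is a Cohen–Macaulay isolated singularity of dimension $c+2$ and codimension $c$. The conormal vectors at $u\otimes v$ are the tensors $\alpha\otimes\beta$ with $\alpha(u)=\beta(v)=0$. So $\Lambda(X_c)$ is again the set of matrices of rank at most one, and has dimension $c+2$. The products $X_c\times\mathbf C^s$ give equality in Theorem 2.2 for all $c$ and $s$.

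Similarly, let $G\subset\bigwedge^2\mathbf C^5$ be the set of decomposable bivectors. It is a Gorenstein isolated singularity of dimension $7$ and codimension $3$. The conormal space at $e_1\wedge e_2$ is $\bigwedge^2\langle e_3^*,e_4^*,e_5^*\rangle$, and all its elements are decomposable. So $\dim\Lambda(G)=7$.

## 3. Applications to discriminants

Our first application is the purity theorem. In its statement the fiber carries its natural structure, which need not be reduced.

**Theorem (3.1)** *Suppose $f:X\to Y$ is a holomorphic map from a reduced equidimensional space to a manifold. Let $x\in\Sigma(f)$, and let $e$ be the embedding dimension of the fiber $f^{-1}(f(x))$ at $x$. Then every irreducible component of $\Sigma(f)$ through $x$ has codimension at most $e$ in $X$.*

**Proof.** Let $k=\dim Y$ and $d=\dim X$. If $k>d$, then $\Sigma(f)=X$ and there is nothing to prove. So assume $k\le d$.

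Near $x$ we can embed $X$ in $\mathbf C^e\times\mathbf C^k$ so that $f$ is the second projection. Thus $N=e+k$. We have $c\ge1$, since otherwise $f$ would be smooth.

Move the origin to a nearby point which lies on the given component of $\Sigma(f)$ and on no other. Let $\sigma$ be the dimension of that component. If $\sigma\ge k-1$, then
$$d-\sigma\le d-k+1=e-c+1\le e .$$

Suppose $\sigma<k-1$. By Lemma 1.2, the $k$-dimensional space spanned by the components of $Df(0)$ meets $\Lambda(X)$ only in $0$. This has two consequences. First, $\dim\Lambda(X)\le N-k=e$. Second, $X$ is singular at $0$, for otherwise $f$ would be a submersion there. Since $S(X)\subset\Sigma(f)$, Theorem 2.2 gives
$$d-\sigma\le d-\dim S(X)\le\dim\Lambda(X)\le e. \qquad ∎$$

The number $e$ is the least number of generators of the module of relative differentials. Over a regular ring, the number of generators of any module bounds the codimension of its non-free locus, by a theorem of Faltings (see [4]). Over a singular ring this is false. On $X_c$, the ideal generated by one column has two generators, and is locally free everywhere except at the origin. So Theorem 3.1 expresses a special property of differentials.

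We turn to deformations. Let $f:\mathcal X\to Y$ be a flat map germ with $Y$ smooth. Suppose the special fiber $X_0$ is a reduced isolated singularity of pure dimension $n\geq 1$ and embedding dimension $n+c$.

For a small representative, $\mathcal X$ and all the fibers are reduced and equidimensional. The set $\Sigma(f)$ consists of the singular points of the fibers, and it is finite over $Y$. Its image $\Delta$ is the discriminant. We call $f$ a *smoothing* if $\Delta\ne Y$.

**Corollary (3.2)** *In this setup, every component of $\Delta$ has codimension at most $c$ in $Y$. For each $c\ge1$ there is a smoothing for which the codimension equals $c$.*

**Proof.** By Theorem 3.1, each component of $\Sigma(f)$ has dimension at least
$$(n+\dim Y)-(n+c)=\dim Y-c .$$
A finite map preserves dimension, so the bound follows.

For the example, take a linear map $X_c\to\mathbf C^c$ whose components span a general $c$-dimensional space of covectors. This space meets $\Lambda(X_c)$ only in $0$, so the map is a submersion off the origin. It is flat, because $X_c$ is Cohen–Macaulay and the fibers are surfaces. Its special fiber is the cone over the rational normal curve of degree $c+1$, which has embedding dimension $2+c$. Its discriminant is the origin of $\mathbf C^c$. ∎

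In this example the fibers are surfaces. We now show that much more is true when their dimension exceeds their codimension. Two preliminary results are needed, one on the link and one on differential forms.

For an isolated singularity $X^d$ and a field $K$, let $j:X-\{0\}\to X$ be the inclusion, and put
$$Q=\tau_{\le d-1}Rj_*K .$$
Then $Q[d]$ is the intersection complex of $X$. We will use the fact that nearby and vanishing cycles, suitably shifted, preserve perversity [14, §10.3].

The first result is the local Barth theorem, due to Ogus [17] in characteristic zero. We include a proof because we need it for all fields.

**Lemma (3.3)** *Suppose $X^d$ has an isolated singularity. Then $H^i(X-\{0\};K)=0$ for $0<i<d-c$ and every field $K$.*

**Proof.** The complex $(Q\boxtimes Q)[2d]$ is perverse on $X\times X$. Restriction to the zero set of one function takes ${}^pD^{\ge m}$ into ${}^pD^{\ge m-1}$, by the triangle relating nearby and vanishing cycles. The diagonal is the zero set of $N$ functions. Hence $(Q\otimes Q)[2d]$ lies in ${}^pD^{\ge -N}$ on $X$, and so
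$$H^i_{\{0\}}(Q\otimes Q)=0\qquad\text{for } i<2d-N=d-c .$$
In these degrees, the stalk cohomology of $Q\otimes Q$ at $0$ therefore injects into $H^i(X-\{0\};K)$. This map is the cup product
$$\bigoplus_{p+q=i}H^p(X-\{0\};K)\otimes H^q(X-\{0\};K)\longrightarrow H^i(X-\{0\};K).$$
If $u$ has degree $i$ with $0<i<d-c$, then $u\otimes1-1\otimes u$ is in the kernel. So $u=0$. ∎

For the second result we use two theorems of Saito. Let $(\mathcal M,F)$ be the filtered right $\mathcal D$-module on $\mathbf C^N$ underlying the Hodge module of the intersection complex of $X$. Let $\rho:\tilde X\to X$ be a resolution.

(a) The graded module $\operatorname{gr}^F\mathcal M$ is Cohen–Macaulay over $\mathcal O_{\mathbf C^N}[\xi_1,\dots,\xi_N]$ [19, Lemme 5.1.13].

(b) Its lowest non-zero graded piece is $\rho_*\omega_{\tilde X}$ ([20]; see also [15]).

The use of these facts to extend differential forms follows Kebekus and Schnell [15].

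**Proposition (3.4)** *Suppose $X^d$ has an isolated singularity, $d\ge2$, and the polar curve of $X$ is empty. Then every holomorphic $d$-form on $X-\{0\}$ extends holomorphically to $\tilde X$.*

**Proof.** Since $\dim\Lambda(X)\le N-2$, there are independent linear forms $t_1,t_2$ whose span meets $\Lambda(X)$ only in $0$. Then $t=(t_1,t_2)$ is a submersion on $X-\{0\}$.

We first show that the characteristic variety of $\mathcal M$ is $T^*(X)$. The only other possible component is the cotangent space at $0$. Take $K=\mathbf Q$. Since $t_1\notin\Lambda(X)$, the multiplicity of that component is the dimension of the space $\Phi$ of vanishing cycles of $Q$ for $t_1$ at $0$. These vanishing cycles lie in a single degree, and there is an exact sequence
$$H^{d-1}(\psi_{t_1}Q)_0\longrightarrow\Phi\longrightarrow H^d(Q)_0=0 .$$

Let $B_\epsilon$ be a small open ball and $D$ a much smaller bidisc. By Ehresmann's theorem, $t:X\cap B_\epsilon\cap t^{-1}(D)\to D$ is a fiber bundle over $D-\{0\}$. Its fiber is a Stein manifold of dimension $d-2$. The pullback of this bundle to the universal cover of $D\cap\{t_1\ne0\}$ has the homotopy type of the fiber, so it has no cohomology in degree $d-1$. These pullbacks compute the stalk of $\psi_{t_1}Q$ at $0$. Hence $\Phi=0$.

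So $\operatorname{gr}^F\mathcal M$ is a Cohen–Macaulay module with support $T^*(X)$, of dimension $N$. The part of $T^*(X)$ over $t=0$ has dimension at most $N-2$. Indeed, it is $\Lambda(X)$ over the origin, and elsewhere it is a bundle of rank $c$ over a manifold of dimension $d-2$.

Therefore $t_1,t_2$ is a regular sequence on $\operatorname{gr}^F\mathcal M$. Since $t_1$ and $t_2$ preserve the grading, it is also a regular sequence on the graded piece $\rho_*\omega_{\tilde X}$. This sheaf thus has depth at least two at $0$, and its sections over $X-\{0\}$ extend over $0$. ∎

Combining the two results gives a strong restriction on singularities without a polar curve.

**Theorem (3.5)** *Suppose $X^d$ is singular at $0$, the singularity is isolated, and $\mathcal O_{X,0}$ has depth at least $3$. Suppose $d\ge c+3$ and the polar curve of $X$ is empty. Then $X$ is a rational Gorenstein singularity and is not a complete intersection. Moreover $c\ge3$, and if $c=3$ then $d\le7$.*

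**Proof.** The hypotheses imply that $X$ is normal. Take as representative the intersection of $X$ with a small open ball.

By Lemma 3.3, the groups $H^1$ and $H^2$ of $X-\{0\}$ vanish over every field. So $H^2(X-\{0\};\mathbf Z)=0$. Since the depth is at least $3$, Scheja's extension theorem [21] gives
$$H^1(X-\{0\},\mathcal O)=H^1(X,\mathcal O)=0 .$$
By the exponential sequence, the canonical bundle of $X-\{0\}$ is trivial.

By Proposition 3.4, a nowhere vanishing $d$-form on $X-\{0\}$ extends to $\tilde X$. So $X$ is a canonical singularity of index one. Such a singularity is rational [5], hence Cohen–Macaulay, hence Gorenstein.

Let $t$ be as in the proof of Proposition 3.4, so that $\Sigma(t)=\{0\}$. If $X$ were a complete intersection, $\Sigma(t)$ would be defined on $X$ by the maximal minors of a $(c+2)\times N$ matrix. It would then have codimension at most $N-c-1=d-1$, which is a contradiction.

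Gorenstein germs of codimension at most two are complete intersections, by Serre's theorem. So $c\ge3$.

Suppose $c=3$. By Buchsbaum and Eisenbud [1], the ideal of $X$ is generated by the Pfaffians of size $2m$ of a skew matrix of size $2m+1$ whose entries vanish at $0$. Here $m\ge2$, since $X$ is not a complete intersection. The set where the matrix has corank at least $5$ contains $0$, and has codimension at most $\binom52=10$ in $\mathbf C^N$. At each of its points the equations of $X$ vanish to order at least two, so it lies in $S(X)=\{0\}$. Hence $N\le10$, and $d\le7$. ∎

The depth hypothesis is automatic in the application to deformations.

**Corollary (3.6)** *Suppose $f$ is a smoothing, in the setup of Corollary 3.2. Then $\Delta$ is a hypersurface if $c=2$ and $n\ge3$, or if $c=3$ and $n\ge6$. For any $c$, if $n>c$, then the fiber over a general point of a component of $\Delta$ of codimension at least two is Gorenstein.*

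**Proof.** In all cases $n>c$. Embed $\mathcal X$ in $\mathbf C^{n+c}\times Y$. Suppose $\Delta$ has a component of codimension at least two, and let $y$ be a point of it which lies on no other component. Choose a smooth surface germ $T\subset Y$ at $y$ which meets $\Delta$ only at $y$.

Let $x$ be any singular point of the fiber over $y$, and let $X$ be the germ of $f^{-1}(T)$ at $x$. It has dimension $d=n+2\ge c+3$, and codimension $c$ in $\mathbf C^{n+c}\times T$. It is flat over $T$ with reduced fiber of positive dimension, so it is reduced and has depth at least $3$.

We have $\Sigma(f|X)=\{x\}$. By Lemma 1.2 with $k=2$, the plane spanned by the differentials of the coordinates on $T$ meets $\Lambda(X)$ only in $0$. As in the proof of Theorem 3.1, it follows that $X$ is singular at $x$ and that $\dim\Lambda(X)\le N-2$. So the polar curve of $X$ is empty, and Theorem 3.5 applies.

Thus $X$ is Gorenstein, and so is the fiber at $x$. Also $c\ge3$, and $n\le5$ if $c=3$. ∎

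Neither threshold can be lowered. General linear maps from $X_2$ and from $G$ to $\mathbf C^2$ are smoothings whose discriminant is the origin. They have $(c,n)=(2,2)$ and $(c,n)=(3,5)$ respectively.

Corollary 3.6 is a local counterpart of the duality defect conjecture, which predicts that a non-linear projective manifold of small codimension has a hypersurface as its dual (see [12]). We do not know whether, for each $c\ge4$, the discriminant of a smoothing is a hypersurface once $n$ is large. By Theorem 3.5, a counterexample would have to come from rational Gorenstein isolated singularities of fixed codimension and unbounded dimension which are not complete intersections.
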